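\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\ave}{\mathrm{ave}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Random graphs and doubling dimension]{Metric Poincar\'e inequalities for random graphs:\\ doubling dimension and incompressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naor showed that an expander has Poincar\'e constant $O(\log k)$ in every $k$-dimensional normed space. We prove this bound for random regular graphs with no linear structure on the target. With high probability, a random $d$-regular graph on $n$ vertices has Poincar\'e constant $O(\log k)$ in every metric space of doubling dimension $2\le k\le\frac14\log_2n$, including spaces chosen after seeing the graph. The bound is sharp, it fails for some Ramanujan graphs, and it fails in dimension $\log_2n$. We also find the order of the largest Poincar\'e constant among all $N$-point spaces.

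The method gives two incompressibility theorems. First, every metric space of doubling dimension at most $\frac16\log_2n$ distorts a random regular graph by $\Omega(\log n)$. Second, we determine, for all $N$, the least distortion with which a fixed $N$-point space can host a random regular graph. This answers a question of Altschuler, Dodos, Tikhomirov and Tyros. For a fixed distortion $D$, the required cardinality is $\exp(n^{1/(2D)+o(1)})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge3$ be an integer, and let $G=([n],E_G)$ be a $d$-regular graph whose adjacency matrix has second largest eigenvalue $\lambda_2(G)$. A map $f$ from $[n]$ to a metric space $\cM=(M,\varrho)$ has an average distance and an average edge length,
\[
\ave(f):=\frac1{n^2}\sum_{u,v\in[n]}\varrho\big(f(u),f(v)\big),\qquad
\cE(f):=\frac1{|E_G|}\sum_{\{u,v\}\in E_G}\varrho\big(f(u),f(v)\big).
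\]
If $G$ is an expander and $\cM$ is the real line, the two are comparable. For other targets, a bound on their ratio is a basic obstruction to embedding $G$ into $\cM$; see \cite{LLR95,Ma97,MN14} and the survey \cite{Es22}.

\begin{definition}[Poincar\'e constant]
We denote by $\gamma(G,\varrho)$ the least $\gamma\in[0,\infty]$ such that $\ave(f)\le\gamma\,\cE(f)$ for every $f\colon[n]\to M$.
\end{definition}

Bourgain's embedding theorem \cite{Bou85} implies that $\gamma(G,\varrho)=O(\log n)$ for a bounded-degree expander $G$ and any $\cM$. For normed spaces, Naor \cite{Na21} proved that the dimension enters only through its logarithm:
\begin{equation}\label{e-naor}
\gamma(G,\|\cdot\|_X)\lesssim\log\big(\dim(X)+1\big)\cdot\frac{d}{d-\lambda_2(G)}.
\end{equation}
Altschuler, Dodos, Tikhomirov and Tyros \cite{ADTT25a} single out the problem of how much of \eqref{e-naor} survives for general metric targets. Write $G(n,d)$ for the set of $d$-regular graphs on $[n]$, with the uniform measure. They proved that for each fixed metric space with $N\ge3$ points, a random $G\in G(n,d)$ satisfies, with high probability,
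\begin{equation}\label{e-adtt}
\gamma(G,\varrho)\lesssim_d\min\{\log n,\log\log N\}.
\end{equation}

Two features separate \eqref{e-adtt} from \eqref{e-naor}. The target is measured by its cardinality rather than by a dimension, and it must be fixed before the graph is drawn. We remove both restrictions, in a range of dimensions that is optimal up to a constant factor. The notion of dimension is the usual metric one.

\begin{definition}[Doubling dimension]
The \emph{doubling constant} $\lambda(\cM)$ is the least integer $\lambda$ such that every closed ball in $\cM$ can be covered by $\lambda$ closed balls of half the radius. We set $\dim(\cM):=\log_2\lambda(\cM)$.
\end{definition}

For a normed space this is comparable to the linear dimension, and $\dim(\ell_\infty^k)=k$.

\subsection{Naor's inequality for metric spaces}

For an arbitrary bounded-degree expander, padded decompositions of doubling spaces \cite{GKL03} give $\gamma(G,\varrho)=O(\dim(\cM))$; see also \cite{Ra08}. Our first main result is an exponential improvement for random graphs.

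\begin{theorem}[Poincar\'e inequality for doubling spaces]\label{t-doubling}
For every $d\ge3$ there are $C_d,\tau>0$ such that, with probability $1-O_d(n^{-\tau})$, a random $G\in G(n,d)$ has the following property. Every metric space $\cM=(M,\varrho)$ with $\dim(\cM)\le\frac14\log_2n$ satisfies
\begin{equation}\label{e-doubling}
\gamma(G,\varrho)\le C_d\log\big(2+\dim(\cM)\big).
\end{equation}
\end{theorem}

\begin{remark}[Optimality]
The bound \eqref{e-doubling} is attained by $\ell_\infty^k$; see Section \ref{s-opt}. Moreover, $G$ is itself a metric space of dimension at most $\log_2n$, and $\gamma(G,\dist_G)\gtrsim_d\log n$. So the largest Poincar\'e constant in dimension $k$ jumps from order $\log\log n$ to order $\log n$ while $k$ grows by a factor of four.
\end{remark}

\begin{remark}[A spectral gap is not enough]
There are infinite towers of $2$-lifts of $d$-regular bipartite Ramanujan graphs \cite{MSS15}. Map a large member of such a tower onto a member with $m$ vertices by the covering map. The target has dimension at most $\log_2m$, and the map has $\cE=1$ and $\ave\gtrsim_d\log m$. Thus the linear bound cannot be improved for general expanders.
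\end{remark}

\begin{remark}[Consequences]
By the Bishop--Gromov inequality, Theorem \ref{t-doubling} covers all complete Riemannian manifolds of nonnegative Ricci curvature and dimension at most $c\log n$. Also, $\cE(f)\le2\,\ave(f)$ always holds. Hence one fixed set of $O(n)$ pairs estimates the average distance of any $n$ points, in any space covered by the theorem, within a factor $O(\log(2+\dim(\cM)))$. Such sets of pairs are the universal approximators of \cite{BGS07,MN15,ADTT25b}.
\end{remark}

\subsection{Finite targets that depend on the graph}

The example $\cM=G$ shows that \eqref{e-adtt} cannot hold for all targets at once. Our second main result measures exactly how much is gained by choosing an $N$-point target after seeing the graph.

\begin{theorem}[Poincar\'e inequality for all finite spaces]\label{t-finite}
For every $d\ge3$ there is $\tau>0$ such that, with probability $1-O_d(n^{-\tau})$, a random $G\in G(n,d)$ satisfies, for every $3\le N\le n$,
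\begin{equation}\label{e-finite}
\sup_{|M|\le N}\gamma(G,\varrho)=\Theta_d\Big(\log\log N+\frac{\log n}{\log(2n/N)}\Big).
\end{equation}
The supremum is over all metric spaces with at most $N$ points.
\end{theorem}

In particular, \eqref{e-adtt} holds simultaneously for all spaces with $N\le n^{1-1/\log\log n}$ points.

\subsection{Applications to metric embeddings: dimension reduction}

Let $c_\cM(G)$ be the \emph{distortion} of $G$ in $\cM$. This is the infimum of the $D\ge1$ for which some $f\colon[n]\to M$ and $\sigma>0$ satisfy
\[
\frac\sigma D\,\dist_G(u,v)\le\varrho\big(f(u),f(v)\big)\le\sigma\,\dist_G(u,v)\qquad\text{for all }u,v\in[n].
\]
Matou\v{s}ek \cite{Ma96} showed that some metric spaces cannot be embedded with small distortion into any normed space of low dimension; see \cite{Na18,AT25} for later developments. When the target is an arbitrary metric space of dimension $k$, counting points in balls gives a lower bound of order at most $n^{1/k}$, which is bounded when $k$ is proportional to $\log n$.

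\begin{theorem}[Incompressibility of the doubling dimension]\label{t-reduction}
For every $d\ge3$ there are $c_d,\tau>0$ such that, with probability $1-O_d(n^{-\tau})$, a random $G\in G(n,d)$ has the following property. Every metric space $\cM$ of dimension $1\le k\le\frac16\log_2n$ satisfies
\[
c_\cM(G)\ge c_d\,k\,n^{1/k}\ge c_d\log n.
\]
\end{theorem}

Thus $G$ embeds isometrically in dimension $\log_2n$, but needs distortion $\Omega(\log n)$ in a sixth of that dimension. For $k$ proportional to $\log n$ this is the worst possible behavior: an arbitrary injection of $G$ into the grid $\{1,\dots,\lceil n^{1/k}\rceil\}^k\subseteq\ell_\infty^k$ has distortion $O(\diam(G))=O(\log n)$.

\subsection{Applications to metric embeddings: universal spaces}

Now let the target be fixed in advance, with $N\ge n$ points. It follows from \eqref{e-adtt} that $c_\cM(G)\gtrsim_d\log n/\log\log N$ with high probability. This was shown in \cite{ADTT25a} to be of the right order for $N\ge n^{\log^cn}$ with $c>2$, and the remaining range, including $N=n^{O(1)}$, was left open \cite[Remark 1.9]{ADTT25a}. We settle all cases, and we find the leading constant whenever $N$ is superpolynomial.

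\begin{theorem}[Distortion in a fixed space]\label{t-universal}
For every $d\ge3$ there is $C_d>0$ with the following property. Let $N\ge n$, and set $\Lambda:=\log N/\log n$. Each assertion below holds for a random $G\in G(n,d)$ with probability $1-o(1)$, uniformly in $N$ and $\cM$.
\begin{enumerate}
\item[(i)] For each fixed metric space $\cM$ with $N$ points,
\[
c_\cM(G)\ge\frac{\log n}{2\log\Lambda+C_d\log\log(3\Lambda)}.
\]
\item[(ii)] For a suitable fixed metric space $\cM$ with at most $N$ points,
\[
c_\cM(G)\le\max\Big\{1,\ \frac{\log n+\log\log n+C_d}{\max\{\frac12,\,2\log\Lambda-C_d\}}\Big\}.
\]
\end{enumerate}
\end{theorem}

The optimal distortion therefore has order $\max\{1,\log n/\log(2\Lambda)\}$. It is $\Theta_d(\log n)$ when $N=n^{O(1)}$, and it equals $(1+o(1))\max\{1,\log n/(2\log\Lambda)\}$ when $\Lambda\to\infty$. Taking $\log N=n^{1/(2D)\pm\varepsilon}$ gives the exact exponent for each fixed distortion.

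\begin{corollary}
Fix $d\ge3$ and $D\ge1$. The least cardinality of a metric space $\cM$ such that $c_\cM(G)\le D$ for at least half of the graphs in $G(n,d)$ is $\exp(n^{1/(2D)+o(1)})$.
\end{corollary}

\begin{remark}[What remains open]
Our lower bounds on distortion and upper bounds on $\gamma$ concern random graphs, and we know no explicit graphs that satisfy them. We do not locate the jump in Theorem \ref{t-doubling} inside the window $\frac14\log_2n<k<\log_2n$. Nor do we determine the exact exponent for spaces that are universal for \emph{all} $n$-vertex graphs.
\end{remark}

\section{Outline of the proofs}

\subsection{Quantization}

For an integer $L\ge1$, the \emph{quantization error} of $f\colon[n]\to M$ is
\[
\q_L(f):=\inf\Big\{\frac1n\sum_{v\in[n]}\varrho\big(f(v),Z\big)\colon Z\subseteq M,\ 1\le|Z|\le L\Big\}.
\]
We have $\q_1(f)\le\ave(f)\le2\q_1(f)$. Our main technical result, Theorem \ref{t-quant}, implies that
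\[
\q_1(f)\le3\,\q_L(f)+O_d\big(\cE(f)\log(2+\log L)\big)\qquad\text{for }L\le\sqrt n,
\]
in all metric spaces at once. In a space with doubling constant $\lambda$, halving radii twice gives $\q_{\lambda^2}(f)\le\frac14\q_1(f)+O(\cE(f))$. Since $\frac34<1$, Theorem \ref{t-doubling} follows.

\subsection{Compression along a forest}

We use the idea of random compression from \cite{ADTT25a}: record $f$ only on a few \emph{seed} vertices, and test this record against edges that are still random. There, the test edges are a random sample, deleted in advance. Here we reveal a spanning forest rooted at the seeds, and test against \emph{all} the other edges. The forest may depend on $f$, because it is specified by one half-edge per vertex, at a cost of only $e^{O(n)}$. The resulting probability bound is strong enough for a union bound over all symmetric relations on $\sqrt n$ labels, and this makes the target irrelevant.

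First-moment counts of this type also underlie the entropy inequalities for random regular graphs in \cite{BS18,GH19}. In particular, the rate $(d-1)^{-r/2}$, which is responsible for the factor $2$ in Theorem \ref{t-universal}, is the rate of decay of mutual information in \cite{GH19}.

\subsection{Targets with more than $\sqrt n$ points}

There are too many relations on $N>\sqrt n$ labels for the union bound above. A second count shows that many fibers of $f$ have neighbors in many different parts of any suitable coarser partition. This lets us divide the number of centers by a power of $n/N$, at an additive cost of $O(\cE(f))$. Iterating brings the number of centers down to $\sqrt n$.

\section{Preliminaries}

\subsection{Conventions}

We fix $d\ge3$ and write $b:=d-1$. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line. We assume that $dn$ is even and that $n$ is large in terms of $d$. Logarithms without a base are natural. Balls in a graph of maximum degree $d$ satisfy
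\begin{equation}\label{e-ball}
|B_G(v,r)|\le3b^r\qquad(r\ge0).
\end{equation}
So any $m\ge2$ vertices include two at distance at least $\max\{1,\log_b(m/3)\}$, and the average of $\dist_G$ is at least $c\log n$.

If $f,f'\colon[n]\to M$ and $\Delta:=\frac1n\sum_v\varrho(f(v),f'(v))$, then regularity gives
\begin{equation}\label{e-perturb}
|\cE(f)-\cE(f')|\le2\Delta,\qquad|\ave(f)-\ave(f')|\le2\Delta.
\end{equation}
We call $f$ \emph{normalized} if $\cE(f)=1$. On a connected graph, every nonconstant map becomes normalized after rescaling $\varrho$. The \emph{length} of an edge $\{u,v\}$ is $\varrho(f(u),f(v))$.

\subsection{Random regular graphs}

In the configuration model, each vertex carries $d$ half-edges, and the $dn$ half-edges are matched uniformly at random. The resulting multigraph is simple with probability at least $c$, and conditioned on this it is uniform in $G(n,d)$ \cite{Bo80}. Upper bounds on probabilities therefore transfer to $G(n,d)$ at the cost of a factor $C$.

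\begin{lemma}\label{l-matching}
Let $Y$ be a set of unordered pairs from a set of even size $m$, and let $1\le k\le m/2$. A uniform perfect matching contains at least $k$ pairs of $Y$ with probability at most
\[
\Big(\frac{e|Y|}{k(m-2k+1)}\Big)^k.
\]
\end{lemma}

\begin{proof}
There are at most $(e|Y|/k)^k$ choices of $k$ disjoint pairs in $Y$. Each choice occurs with probability $\prod_{i=0}^{k-1}(m-2i-1)^{-1}\le(m-2k+1)^{-k}$.
\end{proof}

We call $G$ \emph{expanding} if $\lambda_2(G)\le0.99d$. By Friedman's theorem \cite{Fr08}, in the form \cite[Corollary 3.2]{ADTT25a}, a random $G\in G(n,d)$ has $\lambda_2(G)\le2.1\sqrt{d-1}\le0.99d$ with probability $1-O_d(n^{-\tau})$, for some $\tau=\tau(d)>0$. In an expanding graph, every set $S$ of at most $n/2$ vertices has at least $d|S|/200$ outgoing edges, by Cheeger's inequality \cite{HLW06}.

\subsection{Two consequences of expansion}

\begin{lemma}\label{l-scalar}
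Let $G$ be expanding. Let $\phi\colon[n]\to\mathbb R$ have mean $\bar\phi$, and suppose that the average of $|\phi(u)-\phi(v)|$ over the edges is at most $A>0$.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$, all but at most $\varepsilon n$ vertices satisfy $\phi(v)\le\bar\phi+200A/\varepsilon$.
\item[(b)] If $\theta>0$ and at least $\theta n$ vertices satisfy $\phi(v)\le t$, then $\bar\phi\le t+200A/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be a median of $\phi$. Integrating the edge expansion bound over the level sets of $\phi$ gives
\[
\frac d{200}\sum_v|\phi(v)-m|\le\sum_{\{u,v\}\in E_G}|\phi(u)-\phi(v)|\le\frac{dnA}2.
\]
Hence $\frac1n\sum_v|\phi(v)-m|\le100A$, and so $\frac1n\sum_v|\phi(v)-\bar\phi|\le200A$. Both claims follow from Markov's inequality.
\end{proof}

If $f$ is normalized and $Z\subseteq M$ is nonempty, then the lemma applies to $\phi(v)=\varrho(f(v),Z)$ with $A=1$.

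Let $\delta_f(u,v)$ be the least total length of a path from $u$ to $v$ in $G$. Note that $\varrho(f(u),f(v))\le\delta_f(u,v)$.

\begin{lemma}[Seeds]\label{l-seeds}
Let $G$ be expanding and let $f$ be normalized. For every integer $1\le s\le n$ there is a nonempty $S\subseteq[n]$ with $|S|\le s$ and
\[
\frac1n\sum_v\delta_f(v,S)\le C\log\frac{2n}s.
\]
In particular, $\q_s(f)\le C\log(2n/s)$.
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix of the lazy random walk, whose nontrivial eigenvalues lie in $[0,0.995]$. Set $R:=\lceil100\log(2n/s)\rceil$. For every $v$,
\[
\sum_uP^R(v,u)^2=P^{2R}(v,v)\le\frac1n+0.995^{2R}\le\frac{2s}n.
\]
An $R$-step walk from a uniform vertex has expected total length $R/2$. So for at least $n/2$ starting vertices $v$ the expected total length is at most $R$. For these $v$, the set $W_v:=\{u\colon\delta_f(v,u)\le2R\}$ satisfies $P^R(v,W_v)\ge\frac12$. By Cauchy--Schwarz, $|W_v|\ge n/(8s)$.

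A sample of $s$ independent uniform vertices meets such a set $W_v$ with probability at least $1-e^{-1/8}>\frac19$. Hence some sample $S$ has $\delta_f(v,S)\le2R$ for at least $n/18$ vertices. Now apply Lemma \ref{l-scalar}(b) to $\delta_f(\cdot,S)$, with $A=1$.
\end{proof}

\part{Metric Poincar\'e inequalities}

\section{Compression along a forest}

The symbol $\square$ below stands for the absence of a label.

\begin{definition}[Compressible graphs]\label{d-comp}
Let $N,s\ge1$ be integers, let $p>0$, and let $H\subseteq[N]^2$ be symmetric. We say that $G\in G(n,d)$ is \emph{$(H,s,p)$-compressible} if there are a spanning forest $F$ of $G$ and a map $g\colon[n]\to[N]\cup\{\square\}$, constant on each component of $F$, such that:
\begin{enumerate}
\item[(C1)] at most $s$ components have a label other than $\square$;
\item[(C2)] at most $pn^2$ ordered pairs $(u,v)\in[n]^2$ satisfy $(g(u),g(v))\in H$;
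\item[(C3)] at least $n/4$ edges $\{u,v\}$ of $G$ outside $F$ satisfy $(g(u),g(v))\in H$.
\end{enumerate}
\end{definition}

Throughout the paper we set $p_0:=\big(5632\,d^2(d+2)^4\big)^{-1}$.

\begin{lemma}[Compression lemma]\label{l-comp}
Fix $N,s,H$ as above, and let $0<p\le p_0$. A random $G\in G(n,d)$ is $(H,s,p)$-compressible with probability at most
\[
C\,4^{-n}N^s\Big(\frac p{2p_0}\Big)^{n/4}.
\]
\end{lemma}

\begin{proof}
We work in the configuration model. Given a witness $(F,g)$, choose a root in each component of $F$. At each other vertex, mark the half-edge that begins the path in $F$ to the root. Record the marked half-edges, the roots, and which roots have label $\square$. There are at most $(d+2)^n$ such records. By (C1), each has at most $N^s$ choices for the remaining labels of the roots.

Fix a record and these labels, and reveal the partners of the marked half-edges. We may discard the outcomes in which the revealed edges do not form a forest directed towards the declared roots. In every other outcome $F$ and $g$ are now determined, and we may also discard the outcomes that violate (C2).

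Conditioned on what has been revealed, the remaining $m\ge dn-2(n-1)\ge n+2$ half-edges are matched uniformly. By (C2), at most $d^2pn^2/2$ unordered pairs of them sit at vertices $u,v$ with $(g(u),g(v))\in H$. Apply Lemma \ref{l-matching} with $k=\lceil n/4\rceil$, noting that $m-2k+1\ge n/2$. The conditional probability of (C3) is at most $(4ed^2p)^k\le(11d^2p)^{n/4}$. Finally,
\[
(d+2)^nN^s(11d^2p)^{n/4}=4^{-n}N^s\Big(\frac p{2p_0}\Big)^{n/4}.\qedhere
\]
\end{proof}

\section{The quantization inequality}

\begin{theorem}[Quantization inequality]\label{t-quant}
With probability $1-O_d(n^{-\tau})$, a random $G\in G(n,d)$ is expanding and has the following property. For every metric space $\cM$, every $f\colon[n]\to M$ and all integers $1\le J\le L\le\sqrt n$,
\begin{equation}\label{e-quant}
\q_J(f)\le3\,\q_L(f)+C\,\cE(f)\log\Big(2+\frac{\log L}{\log(2J)}\Big).
\end{equation}
\end{theorem}

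\begin{proof}
\emph{Step 1: the random event.} For each pair $(J,L)$ set
\[
s:=\Big\lfloor\frac{n\log(2J)}{4\log(2L)}\Big\rfloor,\qquad p:=\frac{p_0}J,\qquad\ell:=\log\Big(2+\frac{\log L}{\log(2J)}\Big).
\]
Then $1\le s\le n$, $\log(2n/s)\le C\ell$ and $L^s\le(2J)^{n/4}$. By Lemma \ref{l-comp}, for each symmetric $H\subseteq[L]^2$ the graph is $(H,s,p)$-compressible with probability at most $C4^{-n}$. There are at most $n$ pairs $(J,L)$, and each has at most $2^{L^2}\le2^n$ relations $H$. So, with the stated probability, $G$ is expanding and is not $(H,s,p)$-compressible for any of these choices.

Fix such a graph, and fix $\cM,f,J,L$. We may assume that $f$ is normalized.

\smallskip
\emph{Step 2: the forest and its labels.} Choose $Z\subseteq M$ with $|Z|\le L$ and $\frac1n\sum_v\varrho(f(v),Z)\le\q_L(f)+1$. We identify $Z$ with a subset of $[L]$. Let $S$ be given by Lemma \ref{l-seeds} for the above $s$. Let $F$ be a shortest-path forest rooted at $S$: each component contains exactly one vertex of $S$, and the path in $F$ from $v$ to its root $\pi(v)$ has total length $\delta_f(v,S)$.

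Label each component by a point of $Z$ nearest to the image of its root, and let $g(v)$ be the label of the component of $v$. Then
\[
\varrho\big(f(v),g(v)\big)\le\delta_f(v,S)+\varrho\big(f(\pi(v)),Z\big)\le2\delta_f(v,S)+\varrho\big(f(v),Z\big).
\]
The right-hand side has mean at most $\q_L(f)+C\ell$, and Lemma \ref{l-scalar} applies to it with $A=3$. Hence all but at most $n/(20d)$ vertices satisfy
\begin{equation}\label{e-typical}
\varrho\big(f(v),g(v)\big)\le r,\qquad\text{where }r:=\q_L(f)+C\ell.
\end{equation}
Call these vertices \emph{typical}.

Call an edge \emph{good} if it lies outside $F$, has length at most $10d$, and has two typical endpoints. At least $dn/2-n\ge n/2$ edges lie outside $F$. At most $n/20$ edges are longer than $10d$, and at most $n/20$ have an endpoint that is not typical. So there are at least $0.4n$ good edges. Each good edge $\{u,v\}$ satisfies
\[
\varrho\big(g(u),g(v)\big)\le t,\qquad\text{where }t:=2r+10d.
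\]

\smallskip
\emph{Step 3: many labels lie in heavy balls.} Let $\mu$ be the law of $g(v)$ for a uniform vertex $v$. Call $z\in Z$ \emph{light} if the closed ball of radius $t$ around $z$ has $\mu$-measure at most $p$, and \emph{heavy} otherwise. Let $H$ consist of the pairs of light points at distance at most $t$.

Conditions (C1) and (C2) hold, so (C3) fails by Step 1. Thus at least $0.15n$ good edges have an endpoint with a heavy label. The set $W$ of typical vertices with a heavy label therefore has at least $n/(10d)$ elements.

\smallskip
\emph{Step 4: sampling the new centers.} Draw $J$ independent points from $\mu$. For each $v\in W$, one of them is within $t$ of $g(v)$ with probability at least $1-(1-p_0/J)^J\ge p_0/2$. By \eqref{e-typical}, there is then a set $Z'$ with $|Z'|\le J$ such that $\varrho(f(v),Z')\le r+t$ for at least $p_0n/(20d)$ vertices. Lemma \ref{l-scalar}(b) gives
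\[
\q_J(f)\le r+t+\frac{4000d}{p_0}=3r+10d+\frac{4000d}{p_0}\le3\,\q_L(f)+C\ell,
\]
where we used $\ell\ge\log2$.
\end{proof}

\section{Proof of Theorem \ref*{t-doubling}}

We prove a more general statement, which will be used again in Section \ref{s-reduction}.

\begin{proposition}\label{p-doubling}
Let $G$ be as in Theorem \ref{t-quant}, let $\cM$ have doubling constant $\lambda$, and let $f\colon[n]\to M$ be normalized. If $J\ge1$ is an integer with $J\lambda^2\le\sqrt n$, then
\[
\q_J(f)\le C\log\Big(2+\frac{\dim(\cM)}{\log(2J)}\Big).
\]
\end{proposition}

\begin{proof}
Choose $Z$ with $|Z|\le J$ and $\frac1n\sum_v\varrho(f(v),Z)\le\q_J(f)+1$. By Lemma \ref{l-scalar}(a), at least half of the vertices are mapped within $r:=\q_J(f)+401$ of $Z$. The balls of radius $r$ around $Z$ can be covered by $J\lambda^2$ balls of radius $r/4$. Applying Lemma \ref{l-scalar}(b) to the set of their centers, we get
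\[
\q_{J\lambda^2}(f)\le\frac r4+400\le\frac14\,\q_J(f)+501.
\]
Insert this into \eqref{e-quant} with $L=J\lambda^2$:
\[
\q_J(f)\le\frac34\,\q_J(f)+C\log\Big(3+\frac{2\log\lambda}{\log(2J)}\Big).
\]
Since $\q_J(f)$ is finite, the claim follows.
\end{proof}

If $\dim(\cM)\le\frac14\log_2n$, then $\lambda^2\le\sqrt n$, and the proposition applies with $J=1$. Since $\ave(f)\le2\q_1(f)$, Theorem \ref{t-doubling} is proved. \qed

\section{Proof of the upper bound in Theorem \ref*{t-finite}}

Set $K_0:=4^{10}$. We call a pair of integers $(N,L)$ \emph{admissible} if
\[
\sqrt n\le N\le n/K_0\qquad\text{and}\qquad N^{0.9}\le L\le N.
\]
For such a pair we put $T:=(n/N)^{1/10}$. Then $4\le T\le N^{0.1}$, and so $T/L\le N^{-0.8}$.

\subsection{Short lists cannot capture most edges}

A \emph{list system} for $(N,L)$ consists of maps $f\colon[n]\to[N]$ and $\sigma\colon[N]\to[L]$, together with sets $A_x\subseteq[L]$ for $x\in[N]$, such that
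\[
|A_x|\le100T\qquad\text{and}\qquad\big|\{v\colon\sigma(f(v))\in A_x\}\big|\le\frac{Tn}L\qquad\text{for all }x.
\]
It \emph{captures} an edge if the endpoints can be named $u,v$ so that $\sigma(f(v))\in A_{f(u)}$.

\begin{lemma}\label{l-lists}
With probability $1-O_d(e^{-n})$, every list system for every admissible pair captures fewer than $0.9|E_G|$ edges of a random $G\in G(n,d)$.
\end{lemma}

\begin{proof}
Fix $(N,L)$. We have $TN\le nK_0^{-0.9}$, so the number of list systems is at most
\[
N^nL^N(L+1)^{100TN}\le N^{n+201TN}\le N^{1.01n}.
\]
For a fixed system, at most $n^2T/L\le n^2N^{-0.8}$ ordered pairs $(u,v)$ satisfy $\sigma(f(v))\in A_{f(u)}$. Apply Lemma \ref{l-matching} with $m=dn$, $k=\lceil0.45dn\rceil\ge1.35n$ and $|Y|\le d^2n^2N^{-0.8}$. Since $m-2k+1\ge0.09dn$, the system captures at least $0.9|E_G|$ edges with probability at most
\[
C\,(68N^{-0.8})^{1.35n}\le N^{-1.06n}.
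\]
A union bound over the systems and over the at most $n^2$ admissible pairs completes the proof.
\end{proof}

\subsection{Reducing the number of centers}

\begin{proposition}\label{p-reduce}
Let $G$ be expanding and satisfy the conclusion of Lemma \ref{l-lists}. Let $\sqrt n\le N\le n/K_0$ be an integer, and let $\cM$ have at most $N$ points. Then every $f\colon[n]\to M$ satisfies
\[
\q_{\lfloor N^{0.9}\rfloor}(f)\le C\,\frac{\log n}{\log(n/N)}\,\cE(f).
\]
\end{proposition}

\begin{proof}
We may assume that $f$ is normalized and that $M\subseteq[N]$. We claim that, for every admissible $(N,L)$,
\begin{equation}\label{e-step}
\q_{\lceil L/T\rceil}(f)\le\q_L(f)+C.
\end{equation}

Let $Z\subseteq M$ attain $\q_L(f)$, and identify $Z$ with a subset of $[L]$. Let $\sigma$ send each point of $M$ to a nearest point of $Z$, and extend it arbitrarily to $[N]$. Put $g:=\sigma\circ f$, and let $\mu$ be the law of $g(v)$ for a uniform vertex $v$. Call a vertex $v$ \emph{typical} if
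\[
\varrho\big(f(v),g(v)\big)\le\q_L(f)+20000\qquad\text{and}\qquad\mu\big(\{g(v)\}\big)\ge\frac1{100L}.
\]
Each condition fails for at most $0.01n$ vertices, the first by Lemma \ref{l-scalar}(a). Call an edge \emph{good} if it has length at most $100$ and two typical endpoints. At least $0.95|E_G|$ edges are good.

For $x\in[N]$ define
\[
\Gamma_x:=\big\{g(v)\colon\{u,v\}\text{ is a good edge and }f(u)=x\big\}.
\]
Every $z\in\Gamma_x$ satisfies $\varrho(x,z)\le\q_L(f)+20100$ and $\mu(\{z\})\ge1/(100L)$. Call $x$ \emph{light} if $\mu(\Gamma_x)\le T/L$, and \emph{heavy} otherwise. If $x$ is light, then $|\Gamma_x|\le100T$.

Set $A_x:=\Gamma_x$ for light $x$, and $A_x:=\emptyset$ for heavy $x$. This is a list system, and it captures every good edge that has an endpoint with a light image. By Lemma \ref{l-lists}, at least $0.05|E_G|$ edges have two endpoints with heavy images. Hence at least $0.05n$ vertices have a heavy image.

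Draw $\lceil L/T\rceil$ independent points from $\mu$. For each heavy $x$, they meet $\Gamma_x$ with probability at least $1-e^{-1}>\frac12$. So some set of at most $\lceil L/T\rceil$ points is within $\q_L(f)+20100$ of the images of at least $n/40$ vertices. Lemma \ref{l-scalar}(b) now gives \eqref{e-step}.

Finally, start from $\q_N(f)=0$ and apply \eqref{e-step} repeatedly. Since $\lceil L/T\rceil\le2L/T\le L/\sqrt T$, the number of centers falls below $N^{0.9}$ after at most $1+2\log n/\log(n/N)$ steps.
\end{proof}

\subsection{Completion of the proof}

Let $G$ satisfy the conclusions of Theorem \ref{t-quant} and Lemma \ref{l-lists}. Let $|M|\le N$ with $3\le N\le n$, let $f$ be normalized, and put $\beta:=\log n/\log(2n/N)\ge1$. We must show that $\q_1(f)\le C(\log\log N+\beta)$.

If $N\le\sqrt n$, this is \eqref{e-quant} with $J=1$ and $L=N$. If $N>n/K_0$, then $\beta\ge c\log n$, and we use Lemma \ref{l-seeds} with $s=1$.

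In the remaining case put $N_0:=N$, $M_0:=M$ and $f_0:=f$. As long as $N_j>\sqrt n$, set $N_{j+1}:=\lfloor N_j^{0.9}\rfloor$. By Proposition \ref{p-reduce}, applied in the space $M_j$, there are a set $M_{j+1}\subseteq M_j$ of at most $N_{j+1}$ points and a map $f_{j+1}\colon[n]\to M_{j+1}$ with
\[
\Delta_j:=\frac1n\sum_v\varrho\big(f_j(v),f_{j+1}(v)\big)\le C\,\frac{\log n}{\log(n/N_j)}\,\cE(f_j).
\]
The fraction on the right is at most $2\beta$ for $j=0$, and at most $10$ for $j\ge1$. By \eqref{e-perturb}, $\cE(f_{j+1})\le\cE(f_j)+2\Delta_j$. The process stops after at most seven rounds, because $0.9^7<\frac12$. Hence
\[
\q_{\lfloor\sqrt n\rfloor}(f)\le\sum_j\Delta_j\le C\beta.
\]
Apply \eqref{e-quant} to the original map $f$, with $J=1$ and $L=\lfloor\sqrt n\rfloor$. This gives $\q_1(f)\le C(\beta+\log\log n)$, and $\log\log n\le\log\log N+1$. \qed

\section{Optimality of Theorems \ref*{t-doubling} and \ref*{t-finite}}\label{s-opt}

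Let $G$ be expanding. Mapping one vertex to one point and all other vertices to another shows that $\gamma(G,\varrho)\ge\frac12$ whenever $|M|\ge2$. We may therefore ignore additive constants in the lower bounds below.

\subsection{Distances to small sets}

The first example is a variant of the one in \cite[Section 11]{ADTT25a}. Let $4d\le k\le n$ be an integer, and set $R:=\lfloor\log_d(k/4)\rfloor$. Partition $[n]$ into nonempty sets $V_1,\dots,V_k$ of size at most $2n/k$, and define
\[
f(v):=\big(\min\{R,\dist_G(v,V_i)\}\big)_{i=1}^k\in\{0,\dots,R\}^k\subseteq\ell_\infty^k.
\]
Then $\cE(f)\le1$. At most $d^R|V_i|\le n/2$ vertices are at distance less than $R$ from $V_i$. So for every $u$, at least half of the vertices $v$ satisfy $\|f(u)-f(v)\|_\infty\ge R$. It follows that $\ave(f)\ge R/2$.

This shows that \eqref{e-doubling} is sharp. Taking $k=\lfloor\sqrt{\log N}\rfloor$, the target has at most $k^k\le N$ points, and we obtain the term $\log\log N$ in \eqref{e-finite}.

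\subsection{Nets in the graph}

Apply Lemma \ref{l-seeds}, with $s=N$, to the identity map into $([n],\dist_G)$. Let $f'$ send each vertex to a nearest vertex of the resulting set $S$. The average displacement is $\Delta\le C\log(2n/N)$. By \eqref{e-perturb},
\[
\cE(f')\le1+2\Delta\qquad\text{and}\qquad\ave(f')\ge c\log n-2\Delta.
\]
So the space $(S,\dist_G)$, which has at most $N$ points, has Poincar\'e constant at least $\frac{c\log n}{1+2\Delta}-1$. This gives the second term in \eqref{e-finite}, and completes the proof of Theorem \ref{t-finite}. \qed

\part{Applications to metric embeddings}

\section{Proof of Theorem \ref*{t-reduction}}\label{s-reduction}

Let $G$ be as in Theorem \ref{t-quant}. Let $\lambda=2^k$ be the doubling constant of $\cM$, and let $f\colon[n]\to M$ be injective and normalized. Since $\lambda^3\le\sqrt n$, Proposition \ref{p-doubling} applies with $J=\lambda$ and gives $\q_\lambda(f)\le C$. By Markov's inequality, at least $n/2$ vertices are mapped into a union of $\lambda$ balls of radius $C$.

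Set $j:=\lfloor(\log_2n)/k\rfloor-3\ge3$. The union can be covered by $\lambda^{j+1}\le n/\lambda^2$ balls of radius $C2^{-j}$, and $2^{-j}\le16n^{-1/k}$. One of these balls contains the images of at least $\lambda^2/2\ge2$ vertices. By \eqref{e-ball}, two of these vertices, $u$ and $v$, satisfy
\[
\dist_G(u,v)\ge\max\{1,\log_b(\lambda^2/6)\}\ge ck,\qquad\varrho\big(f(u),f(v)\big)\le Cn^{-1/k}.
\]
On the other hand, some edge has length at least $1$. So $f$ has distortion at least $ck\,n^{1/k}$. Finally, $k\,n^{1/k}\ge\log n$ because $e^x\ge x$. \qed

\section{Proof of Theorem \ref*{t-universal}}

\subsection{The lower bound}

For $D=1$, the exponent $\frac12$ is that of the lower bound in \cite{GPPR04} for exact distance labels of bounded-degree graphs, which also counts the distances within a small set of vertices. We begin with a standard estimate.

\begin{lemma}\label{l-tree}
Let $R\ge1$ be an integer with $b^R\le\sqrt n/\log n$. With probability $1-O_d(1/\log n)$, all but at most $n/\log n$ vertices of a random $G\in G(n,d)$ satisfy $|B_G(v,R)|\ge b^R$.
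\end{lemma}

\begin{proof}
Explore the configuration model breadth first from $v$, to depth $R$. At most $3b^R$ pairs are revealed. Each leads to a vertex already seen with conditional probability at most $Cb^R/n$. If none does, then $|B_G(v,R)|\ge b^R$. So $v$ fails with probability at most $Cb^{2R}/n\le C/\log^2n$, and Markov's inequality applies.
\end{proof}

If $\Lambda>\sqrt n/\log^3n$ and $C_d\ge7$, the bound in (i) is at most $1$, and there is nothing to prove. So assume that $\Lambda\le\sqrt n/\log^3n$, and identify $M$ with $[N]$.

\smallskip
\emph{Step 1: parameters and the random event.} Put
\[
\omega:=\log(3\Lambda)\in(1,\log n],\qquad p:=p_0\,n^{-1/(3\omega)},\qquad a:=\log(32d).
\]
Let $R$ be the least integer with $b^R\ge24a\Lambda\omega$, and let $s:=\lceil an/b^R\rceil$. Then $R\ge1$, $b^R\le\sqrt n/\log n$ and $s\le2an/b^R$. Therefore
\[
s\log N\le\frac{n\log n}{12\omega},\qquad\text{so that}\qquad N^s(p/p_0)^{n/4}\le1.
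\]
As $y$ ranges over $[0,\infty)$, there are at most $N^2\le2^n$ distinct relations $H_y:=\{(x,x')\colon\varrho(x,x')\le y\}$. By Lemma \ref{l-comp}, with probability $1-O_d(2^{-n})$ the graph is not $(H_y,s,p)$-compressible for any $y$. Fix such a graph that also satisfies the conclusion of Lemma \ref{l-tree}.

\smallskip
\emph{Step 2: an embedding of small distortion gives a compression.} Suppose that $f$ has distortion at most $D$, with scaling factor $\sigma$. Put
\[
H:=H_{(2R+1)\sigma}\qquad\text{and}\qquad t:=(2R+1)D.
\]
If $\dist_G(u,v)\le2R+1$, then $(f(u),f(v))\in H$. If $(f(u),f(v))\in H$, then $\dist_G(u,v)\le t$. We claim that
\begin{equation}\label{e-claim}
b^t>\frac{pn}{1000a^2}.
\end{equation}

Suppose not, and let $S$ be the set of $s$ independent uniform vertices. The expected proportion of vertices at distance more than $R$ from $S$ is at most $1/\log n+e^{-a}\le1/(16d)$. By \eqref{e-ball}, the expected number of ordered pairs of distinct vertices of $S$ at distance at most $t$ is at most $3s^2b^t/n$. By Markov's inequality we can fix $S$ such that:
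\begin{itemize}
\item at most $n/(4d)$ vertices are at distance more than $R$ from $S$;
\item at most $s+12s^2b^t/n$ ordered pairs in $S\times S$ are at distance at most $t$.
\end{itemize}

Let $F$ consist of a breadth-first forest of depth at most $R$ rooted at $S$, together with the uncovered vertices as singletons. Label each tree of the breadth-first forest by the image of its root, and label the uncovered vertices by $\square$. Condition (C1) holds. Each labeled tree has at most $3b^R$ vertices, so the number of pairs counted in (C2) is at most
\[
9b^{2R}\Big(s+\frac{12s^2b^t}n\Big)\le18a\,nb^R+432a^2\,nb^t\le pn^2.
\]
In the last step we used $b^R\le\sqrt n$, $p\ge p_0n^{-1/3}$ and the failure of \eqref{e-claim}.

At least $n/2-n/4$ edges outside $F$ have two labeled endpoints. The roots of the two endpoints are at distance at most $2R+1$, so (C3) holds as well. This contradicts Step 1, and \eqref{e-claim} is proved.

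\smallskip
\emph{Step 3: conclusion.} By \eqref{e-claim} and the choice of $R$,
\[
D\,(2\log\Lambda+2\log\omega+C)\ge D(2R+1)\log b\ge\Big(1-\frac1{3\omega}-\frac C{\log n}\Big)\log n.
\]
The last bracket is at least $\frac12$, and it is also at least $1-C/\omega$. Since $2\log\Lambda+2\log\omega+C\le C'\omega$ for a constant $C'=C'(d)$, we obtain
\[
\frac{\log n}D\le2\log\Lambda+2\log\omega+C.
\]
As $\log\omega\ge\log\log3>0$, this proves (i).

\subsection{The upper bound}

We use truncated distance vectors, adjacent when they differ by at most one in each coordinate. This follows the construction of isometric universal graphs in \cite{EGG21}. The point here is that balls of radius $R$ suffice to preserve distances up to $2R-1$.

\begin{proposition}\label{p-universal}
For every integer $1\le R\le n$ there is a metric space $\cM_R=(M_R,\varrho)$ with at most $n^{9b^{R-1}}$ points and the following property. Every connected graph $G$ on $[n]$ of maximum degree at most $d$ admits a map $f\colon[n]\to M_R$ with
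\[
\varrho\big(f(u),f(v)\big)=\min\{\dist_G(u,v),\,2R-1\}\qquad\text{for all }u,v\in[n].
\]
\end{proposition}

\begin{proof}
Let $M_R$ be the set of functions $\phi\colon[n]\to\{0,\dots,R\}$ that take the value $R$ and have at most $3b^{R-1}$ nonzero values. There are at most $(nR+1)^{3b^{R-1}}\le n^{9b^{R-1}}$ of them. Join two distinct functions if they differ by at most $1$ at every point. Let $\varrho$ be the minimum of $2R-1$ and the distance in this graph.

Define $f(u):=\phi_u$, where $\phi_u(w):=\max\{0,R-\dist_G(u,w)\}$. This function lies in $M_R$ by \eqref{e-ball}. Adjacent vertices have adjacent images, so $\varrho(\phi_u,\phi_v)\le\min\{\dist_G(u,v),2R-1\}$.

Conversely, let $\phi_u=\psi_0,\psi_1,\dots,\psi_m=\phi_v$ be a path with $m\le2R-2$. Put $i:=\lfloor m/2\rfloor$, and choose $w$ with $\psi_i(w)=R$. Then
\[
\phi_u(w)\ge R-i>0\qquad\text{and}\qquad\phi_v(w)\ge R-(m-i)>0.
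\]
Hence $\dist_G(u,w)\le i$ and $\dist_G(v,w)\le m-i$, which gives $\dist_G(u,v)\le m$.
\end{proof}

The map in the proposition has distortion at most $\max\{1,\diam(G)/(2R-1)\}$. If $\Lambda\ge9$, take $R:=\min\{n,\lfloor\log_b(\Lambda/9)\rfloor+1\}$, so that $|M_R|\le n^\Lambda=N$. Either $R=n$, and the map is an isometry, or
\[
(2R-1)\log b\ge\max\{\tfrac12,\,2\log\Lambda-C\}.
\]
If $\Lambda<9$, take $n$ equidistant points, which gives distortion $\diam(G)$. Finally, by a theorem of Bollob\'as and Fernandez de la Vega \cite{BF82}, with probability $1-o(1)$ a random $G\in G(n,d)$ is connected and satisfies $\diam(G)\le\log_b(n\log n)+C$. This proves (ii). \qed

\end{document}
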